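\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\dn}{2^{\N}}
\newcommand{\rE}{\mathbin{\mathsf E}}
\newcommand{\rF}{\mathbin{\mathsf F}}
\newcommand{\Eo}{\mathbin{\mathsf E_0}}
\newcommand{\Ei}{\mathbin{\mathsf E_1}}
\newcommand{\Et}{\mathbin{\mathsf E_3}}
\newcommand{\reb}{\le_{\mathrm B}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\sq}{\subseteq}
\newcommand{\pu}{\varnothing}
\newcommand{\dif}{\smallsetminus}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\we}{{}^\wedge}
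\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Sii}{\varSigma^1_1}
\newcommand{\Pii}{\varPi^1_1}
\newcommand{\Dii}{\varDelta^1_1}
\newcommand{\bP}[1]{\mathbf\Pi^0_{#1}}
\newcommand{\either}{\textup{\textbf{either}}}
\newcommand{\orr}{\textup{\textbf{or}}}

\begin{document}

\title{A dichotomy for $\mathsf E_3$ and abelian Polish actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\rE$ be Borel reducible to the product of $\Ei$ and a Borel orbit
equivalence relation of an arbitrary abelian Polish group.
We prove that either $\Et$ is Borel reducible to $\rE$, or $\rE$ is a
countable union of Borel sets each of which is too thin to support a copy
of $\Eo$. For coset relations this gives a criterion of
Bessaga--Pe\l czy\'nski type.
We deduce that no Borel equivalence relation is an upper bound for those
Borel equivalence relations to which neither $\Ei$ nor $\Et$ is reducible.
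\end{abstract}

Subsets of $\N$ are identified with points of $\dn$.
Fix a map $\kappa:\N\to\N$ which takes every value infinitely often, and
call $N_j=\kappa^{-1}(j)$ the $j$th \emph{column}.
For $a,b\in\dn$ and $x,y\in(\dn)^\N$ put
\[
\begin{array}{rcl}
a\Eo b&\text{iff}& a\sd b\text{ is finite};\\[0.5ex]
x\Ei y&\text{iff}& x(k)=y(k)\text{ for all but finitely many }k;\\[0.5ex]
a\Et b&\text{iff}& (a\sd b)\cap N_j\text{ is finite for every }j.
\end{array}
\]
Thus $\Et$ is a copy of the countable power of $\Eo$.
We write $\reb$ for Borel reducibility, and say that $\rE$ \emph{omits}
$\rF$ if ${\rF}\reb{\rE}$ fails.

Kanovei \cite{kw} proved that a Borel equivalence relation below
${\Ei}\times{\Et}$ which omits $\Ei$ is Borel reducible to the equality of
countable sets of reals.
Behind this result stands a general question: what can be said of a
relation that omits $\Ei$, or $\Et$, or both?
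For $\Et$ there are two classical answers.
By Solecki \cite{s1}, the relation induced by an analytic P-ideal omits
$\Et$ iff the ideal is $\mathbf F_\sigma$.
By Hjorth and Kechris \cite{hk}, a Borel orbit relation of a
non-archimedean Polish group with a two-sided invariant metric omits $\Et$
iff it is essentially countable.
(See Miller \cite{m} and Greb\'\i k \cite{g} for later work on groups with
such a metric.)
In both answers, to omit $\Et$ is to have low Borel complexity.

We answer the question for Borel orbit relations of all abelian Polish
groups, turbulent ones included, and allow an extra factor $\Ei$.
In this generality the answer is of a different kind.

Let $\rE$ be an equivalence relation on a Borel set.
Call a set $R\sq{\rE}$ \emph{thin} if there is no Borel reduction $f$ of
$\Eo$ to $\rE$ such that
\[
a\Eo b\ \Longrightarrow\ \exists z\,
\big(\ang{z,f(a)}\in R\,\land\,\ang{z,f(b)}\in R\big).
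\]
Call $\rE$ \emph{$\sigma$-thin} if it is a countable union of thin Borel
sets. Taking preimages, we see that this property passes downwards
under $\reb$.

\begin{theorem}\label{t1}
Let $\rF$ be a Borel equivalence relation induced by a Borel action of an
abelian Polish group, and let ${\rE}\reb{\Ei}\times{\rF}$.
Then \either\ $\rE$ is $\sigma$-thin \orr\ ${\Et}\reb{\rE}$.
\end{theorem}

The two options exclude each other, since $\Et$ is not $\sigma$-thin
(Lemma~\ref{notthin}).
The theorem applies to everything below ${\Ei}\times{\Et}$, and to
everything below the relation of an analytic P-ideal or the coset relation
of a continuously embedded separable Banach space.

The main work is done in terms of the action.
Throughout, $G$ is an abelian Polish group, written additively, and
$\|g\|$ is the distance from $g$ to $0$ in a complete invariant metric.
Further, $X$ is a Borel $G$-space whose orbit relation $\rF$ is Borel.
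Put
\[
\rho(x,y)=\inf\{\|g\|:g\cdot x=y\}\qquad(\inf\pu=\infty).
\]
Say that a Borel set $B\sq X$ is \emph{smooth at scale} $\eta>0$ if there
is no Borel reduction $f:\dn\to B$ of $\Eo$ to $\rF$ such that
$\rho(f(a),f(b))<\eta$ whenever $a\Eo b$.
Remark~\ref{name} explains the name.

\begin{theorem}\label{t2}
Let $\vt:Z\to X$ be a Borel reduction of an equivalence relation $\rE$ to
$\rF$. Then \either\ $\vt(Z)$ is covered by countably many Borel sets, each
smooth at some scale, \orr\ ${\Et}\reb{\rE}$.
\end{theorem}

Let us derive Theorem~\ref{t1}.
First, in the \either\ case of Theorem~\ref{t2} the relation $\rE$ is
$\sigma$-thin. Indeed, if $B$ is smooth at scale $\eta$ and $g\in G$, then
\[
\{\ang{z,z'}:\vt(z')\in B\,\land\,\rho(g\cdot\vt(z),\vt(z'))<\eta/2\}
\]
is a thin subset of $\rE$. It is Borel because $\rho$ is
(see Section~\ref{scube}).
These sets cover $\rE$ when $B$ runs over the given cover and $g$ over a
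countable dense subset of $G$.

Now let $\ang{\vt_1,\vt_2}$ reduce $\rE$ to ${\Ei}\times{\rF}$.
Write $\theta_n(z)=\vt_1(z)\res[n,\infty)$, and let $z\rE^nz'$ iff
$z\rE z'$ and $\theta_n(z)=\theta_n(z')$.
Then ${\rE}=\bigcup_n{\rE^n}$.
Theorem~\ref{t2} applies to each $\rE^n$, with the reduction
$\ang{\theta_n,\vt_2}$ and the trivial action on the first coordinate.
A subset of $\rE^n$ thin for $\rE^n$ is thin for $\rE$.
So either $\rE$ is $\sigma$-thin, or there is a Borel reduction $f$ of
$\Et$ to some $\rE^n$.
In the latter case the $\Eo$-invariant map $\theta_n\circ f$ is constant on
a comeager set $C$. Hence $f$ reduces ${\Et}\res C$ to $\rE$, and
${\Et}\reb{\rE}$ by Lemma~\ref{myc} below.

For coset relations the dichotomy becomes an explicit criterion.
A subgroup $H$ of a Polish group $Y$ is \emph{Polishable} if it has a
Polish group topology (necessarily unique) making the inclusion continuous.
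We denote the coset equivalence relation by $Y/H$.

\begin{theorem}\label{t3}
Let $H$ be a Polishable subgroup of an abelian Polish group $Y$.
Then ${\Et}\reb Y/H$ iff every neighbourhood of $0$ in the Polish group $H$
contains all finite subsums of some sequence which tends to $0$ in $Y$ but
not in $H$.

In particular, if $T:L\to Y$ is a bounded injective operator between
separable Banach spaces, then ${\Et}\reb Y/T(L)$ iff $L$ has a subspace
isomorphic to $c_0$ on which $T$ is not bounded below.
\end{theorem}

For a Borel subgroup $H$ of an abelian Polish group, $Y/H$ omits $\Ei$ iff
$H$ is Polishable \cite{kl,s2}.
Thus Theorem~\ref{t3} completes the description of the Borel subgroups
whose coset relations omit both $\Ei$ and $\Et$.
An \emph{ideal} with this property is $\mathbf F_\sigma$ by \cite{s1}.
For subgroups no bound at all is possible.

\begin{theorem}\label{t4}
For every Borel equivalence relation $\mathsf D$ there is a Borel subgroup
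$H$ of the Cantor group $\dn$ such that $\dn/H$ omits both $\Ei$ and $\Et$
and is not Borel reducible to $\mathsf D$.
\end{theorem}

Therefore the \either\ option of Theorem~\ref{t1} cannot be replaced by
reducibility to a fixed Borel relation, which is the form it has in
\cite{hk,kw}.
Polishable subgroups of arbitrarily high Borel class are known
\cite{sr,h,fs}; the point here is that $\Et$ can be omitted as well.

We do not obtain a complete list of the relations below
${\Ei}\times{\Et}$, the goal formulated in \cite{kw}.
Nor do we treat non-abelian groups: commutativity is used essentially in
Sections~\ref{scube} and~\ref{ssys}.

The proof of Theorem~\ref{t2} splits into two cases in
Section~\ref{score}. Case~1 is handled in Section~\ref{sone}, and Case~2,
by a Gandy--Harrington splitting construction, in
Sections~\ref{ssys}--\ref{scon}.
Theorems~\ref{t3} and~\ref{t4} are proved in Sections~\ref{scos}
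and~\ref{sunb}.

\subsection{Preliminaries: generic copies of $\mathsf E_3$}\label{spre}

The quantifier $\forall^*$ means ``for comeager many''.
We use the following standard fact: every comeager subset of $\dn$
includes a \emph{Silver cube}
\[
\big\{a_0\cup\{n_i:i\in b\}:b\sq\N\big\},\qquad
\text{where }n_0<n_1<\cdots\text{ lie outside }a_0 .
\]
Let $Z_j$ be the closed set of all pairs $\ang{a,b}$ such that $a$ and $b$
agree on $N_{<j}=\bigcup_{i<j}N_i$.
The next lemma is a Mycielski type argument known from the study of the
primeness of $\Et$, see \cite{cl,sh}.

\begin{lemma}\label{myc}
Let $C\sq\dn$ be comeager, and let $\rE'$ be an equivalence relation on $C$
which includes ${\Et}\res C$.
Assume that ${\rE'}\cap Z_j$ is meager in $Z_j$ for every $j$.
Then some continuous $\pi:\dn\to C$ reduces $\Et$ to $\rE'$.
In particular this applies to ${\rE'}={\Et}\res C$.
\end{lemma}

\begin{proof}
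Take dense open sets $C_n$ with $\bigcap_nC_n\sq C$.
For each $j$ take a decreasing sequence of symmetric dense open sets
$O_{jn}\sq Z_j$ whose intersection misses $\rE'$.
Choose by induction numbers $0=m_0<m_1<\cdots$ and sets
$w^0_n,w^1_n\sq[m_n,m_{n+1})$, agreeing on $N_{<\kappa(n)}$, so that for
all $s,t\sq[0,m_n)$ and $i=0,1$,
\[
[s\cup w^i_n]\sq C_n,\qquad
\big([s\cup w^0_n]\times[t\cup w^1_n]\big)\cap Z_{\kappa(n)}
\sq O_{\kappa(n)\,n}.
\]
Here $[r]=\{a:a\cap[0,m_{n+1})=r\}$.
At each step these are finitely many requirements, met one after another by
density.

Put $\pi(a)=\bigcup_nw_n^{a(n)}$.
The $n$th interval can contribute to $(\pi(a)\sd\pi(b))\cap N_k$ only if
$n\in a\sd b$ and $\kappa(n)\le k$. So $a\Et b$ implies $\pi(a)\Et\pi(b)$.
If $a\Et b$ fails, let $j$ be least such that $(a\sd b)\cap N_j$ is
infinite. After a finite change of $b$, which preserves the $\rE'$-class of
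$\pi(b)$, we have $\ang{a,b}\in Z_j$.
Then $\ang{\pi(a),\pi(b)}$ lies in $Z_j$, and in $O_{jn}$ for infinitely
many $n$. Hence it is not in $\rE'$.
\end{proof}

\begin{lemma}\label{notthin}
$\Et$ is not $\sigma$-thin.
\end{lemma}

\begin{proof}
The set $\Gamma=\{u:u\Et\pu\}$ is a Polish group under $\sd$, as the
product of the discrete groups of finite subsets of the columns.
The subgroups $\Gamma_j=\{u\in\Gamma:u\cap N_{<j}=\pu\}$ form a basis at
the identity.
Suppose that ${\Et}=\bigcup_nR_n$ with $R_n$ Borel.
For some $n$ the set $\{\ang{a,u}:\ang{a\sd u,a}\in R_n\}$ is comeager in a
product $U\times V$, where $U\sq\dn$ is basic open and $V$ is a coset of
some $\Gamma_j$. By Kuratowski--Ulam,
\[
C=\{a\in U:\forall^*u\in V\ (\ang{a\sd u,a}\in R_n)\}
\]
is comeager in $U$.
If $a,a'\in C$ and $a\sd a'\in\Gamma_j$, then for generic $u\in V$ the
point $z=a\sd u=a'\sd(u\sd a\sd a')$ satisfies
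$\ang{z,a},\ang{z,a'}\in R_n$.
By Kuratowski--Ulam again, $C$ includes a Silver cube with all
$n_i\in N_j$. Its parametrization shows that $R_n$ is not thin.
\end{proof}

\begin{remark}\label{name}
Let $B$ be smooth at scale $\eta$. Then \emph{every Borel equivalence
relation $\rE'$ on $B$ whose classes are $\rho$-closed in $B$ and have
$\rho$-diameter $<\eta$ is smooth}.
Otherwise \cite{hkl} gives a Borel reduction $f$ of $\Eo$ to $\rE'$.
If the $f$-preimage of $\rF$ is meager, then the one-column version of
Lemma~\ref{myc} reduces $\Eo$ to this preimage, contrary to the choice of
$B$. If it is not meager, then $f$ maps a comeager set into a single orbit.
So $f$ is $\rho$-continuous on a comeager $\Eo$-invariant set.
As $\Eo$-classes are dense and $\rE'$-classes are closed, this set is
mapped into one $\rE'$-class, which is absurd.

For a non-archimedean $G$ we can take for $\rE'$ the orbit relation of a
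small open subgroup. Then ${\rF}\res B$ has a smooth subrelation of
countable index, as in the essentially countable case of \cite{hk}.
\end{remark}

\subsection{Cubes}\label{scube}

By \cite[5.2.1]{bk} we may assume that $X$ is Polish and the action is
continuous.
Since $\rF$ is Borel, by \cite[7.1.2]{bk} the stabilizer $G_x$ and the
closed set $\{g:g\cdot x=y\}$ are Borel functions of $x,y$.
Hence $\rho$ is Borel.
On each orbit $\rho$ is a separable metric.
As $G$ is abelian, both $G_x$ and the number $\rho(x,g\cdot x)$, for a
fixed $g$, depend only on the orbit of $x$.
Fix a countable dense subgroup $D\sq G$.

\begin{definition}
A \emph{cube} is a pair $\ang{f,h}$ of a continuous map $f:\dn\to X$ and a
sequence $h=\ang{h_n}_{n\in\N}$ of elements of $D$ such that
\[
f(a\cup\{n\})=h_n\cdot f(a)\qquad\text{whenever }n\notin a.
\]
For a finite set $u$ of indices we write $h_u=\sum_{n\in u}h_n$.

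A \emph{state} is a triple $p=\ang{\ve,\delta,s}$, where $\ve,\delta$ are
positive rationals and $s$ is a finite sequence in $D$.
Let $X_p$ be the set of all $x\in X$ such that
\[
\rho(x,s_u\cdot x)<\ve\ \text{ for all }u\sq\operatorname{dom}s,
\qquad
\rho(x,s_i\cdot x)>\delta\ \text{ for all }i\in\operatorname{dom}s .
\]
This is an invariant Borel set.
Put $p\we t=\ang{\ve,\delta,s\we t}$, and let $\Lambda$ be the empty
sequence.
A cube $\ang{f,h}$ is a \emph{$p$-cube} if
$\forall k\ \forall^*a\ (f(a)\in X_{p\we(h\res k)})$.
\end{definition}

The next lemma straightens an arbitrary copy of $\Eo$ into a cube.
It is in the spirit of the additive liftings of Dougherty and Hjorth
\cite{dh}.

\begin{lemma}\label{str}
Let $\eta>0$ be rational, and let $f$ be a Borel reduction of $\Eo$ to
$\rF$ such that $\rho(f(a),f(b))<\eta$ whenever $a\Eo b$.
Then for some $\delta$ there is a $\ang{2\eta,\delta,\Lambda}$-cube
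$\ang{f^*,h^*}$ such that every value of $f^*$ is at $\rho$-distance
$<\eta$ from a value of $f$.
\end{lemma}

\begin{proof}
The Borel map $a\mapsto G_{f(a)}$ is $\Eo$-invariant, so it has a constant
value $K$ on a comeager $\Eo$-invariant set.
The Polish group $G/K$, with the quotient norm, acts continuously on the
closed set $\{x:K\sq G_x\}$. Below we compute in $G/K$.
For $a$ in the comeager set let $c_n(a)\in G/K$ be the unique element with
$f(a\sd\{n\})=c_n(a)\cdot f(a)$. The maps $c_n$ are Borel.

Restricting to a Silver cube and renaming its free coordinates, we may
assume that $G_{f(a)}=K$ for all $a$, and that $f$ and all $c_n$ are
continuous.
Using the continuity of $c_n$ at $\pu$, thin out the coordinates once more
so that
\[
\|c_n(a)-c_n(\pu)\|<2^{-n-3}\eta\qquad\text{for all }a\sq(n,\infty).
\]
Choose $h_n\in D$ with $\|h_n-c_n(\pu)\|<2^{-n-3}\eta$ and put
\[
d(a)=\sum_{n\in a}\big(h_n-c_n(a\cap(n,\infty))\big),\qquad
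f'(a)=d(a)\cdot f(a).
\]
The series converges uniformly and $\|d(a)\|\le\eta/2$.
So $f'$ is continuous, and it is still a reduction of $\Eo$ to $\rF$.

If $a\sq(n,\infty)$ then $d(a\cup\{n\})=d(a)+h_n-c_n(a)$, and hence
$f'(a\cup\{n\})=h_n\cdot f'(a)$.
By induction $f'(u\cup a)=h_u\cdot f'(a)$ whenever the finite set $u$ lies
entirely below $a$.
By commutativity, $\ang{f',h}$ is a cube.
For finite $u$ we have
\[
\|h_u\|=\rho(f'(\pu),f'(u))\le\rho(f(\pu),f(u))+\|d(u)\|<2\eta .
\]

Suppose that $\|h_u\|\to0$ as $\min u\to\infty$.
Then for every $a$ the sums $h_{a\cap[0,m)}$ converge to some $g\in G/K$,
and $f'(a)=g\cdot f'(\pu)$ by continuity.
This is impossible for a reduction of $\Eo$.
So there are a rational $\delta>0$ and successive finite sets
$u_0<u_1<\cdots$ with $\|h_{u_k}\|>\delta$.
Put $h^*_k=h_{u_k}$ and $f^*(a)=f'(\bigcup_{k\in a}u_k)$.
\end{proof}

\subsection{A family of $\Sii$ kernels}\label{score}

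We begin \textbf{the proof of Theorem~\ref{t2}}.
Let $A$ be the $\rF$-saturation of $\vt(Z)$, an analytic set.
The cubes form a closed subset of the Polish space $C(\dn,X)\times D^\N$,
with $D$ discrete, and the $p$-cubes form a Borel subset of it.
We relativize everything to one real parameter, which we suppress.
Thus we assume that these spaces are recursively presented, that $A$ is
$\Sii$, and that the evaluation map, the action of $D$, the sets $X_p$ and
the sets of $p$-cubes are uniformly $\Dii$.

\begin{definition}
A set $B\sq X$ is \emph{$p$-null} if $f^{-1}(B)$ is meager for every
$p$-cube $\ang{f,h}$.
The \emph{kernel} $W_p$ is the complement of the union of all $p$-null
$\Dii$ sets.
\end{definition}

The $p$-null sets form a $\sigma$-ideal. So $X\dif W_p$ is a $p$-null Borel
set. Also $W_p\sq X_p$, because $X\dif X_p$ is $\Dii$ and $p$-null.

\begin{lemma}\label{ker}
The sets $W_p$ are $\Sii$ uniformly in $p$, and no non-empty $\Sii$ subset
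of $W_p$ is $p$-null.
\end{lemma}

\begin{proof}
Category quantifiers preserve the class $\Sii$ \cite{k73}.
So being $p$-null is a $\Pii$ property of the $\Sii$ index of a set,
uniformly in $p$.
The first claim follows by the usual coding of $\Dii$ sets.
By the First Reflection Theorem, every $p$-null $\Sii$ set is included in a
$p$-null $\Dii$ set, and this gives the second claim.
\end{proof}

Consider the $\Sii$ set
\[
Q=A\cap\bigcap_{\ve}\bigcup_{\delta}W_{\ang{\ve,\delta,\Lambda}},
\]
where $\ve,\delta$ range over the positive rationals.

\begin{description}
\item[Case 1:] $Q=\pu$. This will give the \either\ option.
\item[Case 2:] $Q\ne\pu$. This will give ${\Et}\reb{\rE}$.
\end{description}

\subsection{Case 1: the countable cover}\label{sone}

Put $C_\ve=X\dif\bigcup_\delta W_{\ang{\ve,\delta,\Lambda}}$.
This Borel set is $\ang{\ve,\delta,\Lambda}$-null for every $\delta$, and
$A\sq\bigcup_\ve C_\ve$ by the Case~1 assumption.
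Let $V_r=\{g\in G:\|g\|<r\}$.
For $g_0\in D$ and positive rationals $\eta\le\ve/2$ define the Borel set
\[
B(\ve,\eta,g_0)=
\{x\in X:\forall^*g\in g_0+V_{2\eta}\ (g\cdot x\in C_\ve)\}.
\]
These countably many sets cover $A$.
Indeed, if $x\in A$ then $G$ is the union of the sets
$\{g:g\cdot x\in C_\ve\}$, so one of them is comeager in a ball.

It remains to check that $B=B(\ve,\eta,g_0)$ is smooth at scale $\eta$.
If it is not, Lemma~\ref{str} gives a $\ang{2\eta,\delta,\Lambda}$-cube
$\ang{f^*,h^*}$ with all values in $V_\eta\cdot B$. Then
\[
\forall a\ \forall^*g\in g_0+V_\eta\ \ (g\cdot f^*(a)\in C_\ve).
\]
By Kuratowski--Ulam there is one $g$ such that $g\cdot f^*(a)\in C_\ve$ for
comeager many $a$.
But $\ang{g\cdot f^*,h^*}$ is an $\ang{\ve,\delta,\Lambda}$-cube, since $G$
is abelian, the sets $X_p$ are invariant, and $2\eta\le\ve$.
This contradicts the nullity of $C_\ve$.

\hfill$\Box$~(\emph{Case 1 of Theorem~\ref{t2}})

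\subsection{Case 2: splitting system}\label{ssys}

Let $\mathbb P$ be the Gandy--Harrington forcing on $X$, that is, the
family of non-empty $\Sii$ sets ordered by inclusion.
We use its basic property (see \cite{hkl,kb}): there are open dense sets
$\mathcal D_n\sq\mathbb P$ such that every decreasing sequence of sets
$P_n\in\mathcal D_n$ has non-empty intersection.
We may assume that the members of $\mathcal D_n$ have diameter $\le2^{-n}$
in the metric of $X$.

A \emph{splitting system} consists of sets $B_n\in\mathbb P$, elements
$h_n\in D$ and rationals $\delta_j>0$ satisfying the three conditions
below. For $j=\kappa(n)$ we write
\[
p_n=\big\langle 2^{-j},\ \delta_j,\ \ang{h_m:m\le n,\ m\in N_j}\big\rangle .
\]
\begin{enumerate}
\item[(i)] $B_0=Q$, and $B_{n+1}\cup h_n\cdot B_{n+1}\sq B_n$.
\item[(ii)] $B_{n+1}\sq W_{p_n}$.
\item[(iii)] $h_u\cdot B_{n+1}\in\mathcal D_n$ for all $u\sq[0,n]$.
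\end{enumerate}

Given such a system and $a\sq\N$, the sets $h_{a\cap[0,n)}\cdot B_n$
decrease by (i).
By (iii) their intersection is a single point $f(a)\in A$, and $f$ is
continuous.
If $n\notin a$, then by commutativity $h_n\cdot f(a)$ belongs to
$h_{(a\cup\{n\})\cap[0,m)}\cdot B_m$ for all $m>n$.
Thus $\ang{f,h}$ is a cube.
By (ii) and the invariance of $X_{p_n}$, all values of $f$ lie in all the
sets $X_{p_n}$. Therefore, for all $a$ and $j$,
\begin{equation}\label{grad}
\begin{array}{ll}
\rho\big(f(a),f(a\cup u)\big)<2^{-j}
&\text{for all finite }u\sq N_j\dif a,\\[0.6ex]
\rho\big(f(a),f(a\cup\{n\})\big)>\delta_j
&\text{for all }n\in N_j\dif a.
\end{array}
\end{equation}

\subsection{Case 2: from the splitting system to a reduction}\label{sred}

\begin{lemma}\label{red}
If a continuous map $f:\dn\to A$ satisfies \eqref{grad} for some numbers
$\delta_j>0$, then ${\Et}\reb{\rE}$.
\end{lemma}

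\begin{proof}
Let $a\rE'b$ iff $f(a)\rF f(b)$.

First we show that ${\Et}\sq{\rE'}$.
Let $a\Et b$, and let $a_k$ agree with $b$ on $N_{<k}$ and with $a$
elsewhere.
The sets $a_k$ and $a_{k+1}$ are obtained from their intersection by adding
finite subsets of $N_k$.
By \eqref{grad} there is $g_k\in G$ with $\|g_k\|<2^{1-k}$ and
$g_k\cdot f(a_k)=f(a_{k+1})$.
The series $\sum_kg_k$ converges to some $g$.
As $a_k\to b$, continuity gives $g\cdot f(a)=f(b)$.

Next, ${\rE'}\cap Z_j$ is meager in $Z_j$.
Otherwise, by Kuratowski--Ulam, for some $a$ the $\rE'$-class of $a$ is
non-meager in the fibre $\Phi=\{b:\ang{a,b}\in Z_j\}$.
The orbit of $f(a)$ is covered by countably many $\rho$-balls of radius
$\delta_j/2$.
The $f$-preimage of one of them is comeager in a basic open subset of
$\Phi$. So it contains both $b$ and $b\cup\{n\}$ for some $b$ and some
$n\in N_j\dif b$. This contradicts \eqref{grad}.

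Finally, $f$ takes values in the saturation of $\vt(Z)$.
The Jankov--von Neumann theorem gives a Baire measurable map
$\zeta:\dn\to Z$ with $\vt(\zeta(a))\rF f(a)$ for all $a$.
It is continuous on a comeager set $C$.
By Lemma~\ref{myc} there is a continuous reduction $\pi:\dn\to C$ of $\Et$
to $\rE'$. Then $\zeta\circ\pi$ reduces $\Et$ to $\rE$.
\end{proof}

\subsection{Case 2: how to build a splitting system}\label{scon}

The following lemma makes one more step in a column without leaving the
bound assigned to that column.

\begin{lemma}\label{step}
If $B\in\mathbb P$ and $B\sq W_p$, then there is $g\in D$ such that the
$\Sii$ set $\{x\in B\cap W_{p\we g}:g\cdot x\in B\}$ is non-empty.
\end{lemma}

\begin{proof}
By Lemma~\ref{ker} there is a $p$-cube $\ang{f,h}$ such that the analytic
set $f^{-1}(B)$ is non-meager. It is then comeager in a basic set
$\{a:a\cap[0,m)=s\}$.
The map $a\mapsto f(s\cup(m+a))$ with the sequence $\ang{h_{m+n}}_n$ is
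again a $p$-cube, because the inequalities defining the sets $X_q$ pass to
subsequences. So we may assume that $f^{-1}(B)$ is comeager.

Put $g=h_0$ and $f_1(a)=f(1+a)$.
Then $f_1$ with the sequence $\ang{h_{1+n}}_n$ is a $(p\we g)$-cube.
For comeager many $a$, both $f_1(a)$ and
$g\cdot f_1(a)=f(\{0\}\cup(1+a))$ lie in $B$.
For comeager many $a$ we also have $f_1(a)\in W_{p\we g}$, since the
complement of this kernel is $(p\we g)$-null.
\end{proof}

Start with $B_0=Q$. Suppose that $B_n$ has been defined, and let
$j=\kappa(n)$.

\emph{Step A: the state of the column.}
If $n=\min N_j$, use $B_n\sq Q$ to choose $\delta_j$ so that
$B=B_n\cap W_p$ is non-empty, where $p=\ang{2^{-j},\delta_j,\Lambda}$.
Otherwise let $m$ be the largest element of $N_j$ below $n$, and put
$p=p_m$ and $B=B_n$. Then $B\sq B_{m+1}\sq W_p$.

\emph{Step B: splitting.}
Apply Lemma~\ref{step} to $B$ and $p$.
Let $h_n$ be the element obtained, so that $p_n=p\we h_n$.
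Any non-empty $\Sii$ subset of the set obtained satisfies (i) and (ii) in
the role of $B_{n+1}$.

\emph{Step C: genericity.}
Translation by an element of $D$ is an automorphism of $\mathbb P$.
So we can shrink this set $2^{n+1}$ times, once for each $u\sq[0,n]$, to
obtain $B_{n+1}$ satisfying (iii).

This completes the construction, and Lemma~\ref{red} gives
${\Et}\reb{\rE}$.

\hfill$\Box$~(\emph{Theorems~\ref{t2} and~\ref{t1}})

\subsection{Coset relations}\label{scos}

Here we prove Theorem~\ref{t3}.
Let $G=H$, with its Polish topology, act on $X=Y$ by translation.
The orbit relation $Y/H$ is Borel, and $\rho(y,g+y)=\|g\|$.

Suppose that ${\Et}\reb Y/H$.
Then $Y/H$ is not $\sigma$-thin, so $Y$ is not smooth at any scale $\eta$.
Lemma~\ref{str} gives a cube $\ang{f,h}$ with $\|h_u\|<2\eta$ and
$\|h_n\|>\delta$ for all $u,n$.
Moreover $h_n=f(\{n\})-f(\pu)\to0$ in $Y$, as required.

Conversely, suppose that for each $j$ there is a sequence which tends to
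$0$ in $Y$ but not in $H$, with all finite subsums of norm $<2^{-j}$.
After passing to a subsequence, its terms have norm $>\delta_j$ for some
$\delta_j>0$.
For $n\in N_j$ choose distinct terms $h_n$ of this sequence, with $h_n$
within $2^{-n}$ of $0$ in a complete invariant metric of $Y$.
Then $f(a)=\sum_{n\in a}h_n$, summed in $Y$, is continuous and satisfies
\eqref{grad}. Lemma~\ref{red} applies with $\vt$ the identity.

Now let $T:L\to Y$ be as in the theorem.
By the first part and scaling, ${\Et}\reb Y/T(L)$ iff there is a sequence
$\ang{v_n}$ in $L$ with bounded finite subsums, $\inf_n\|v_n\|>0$ and
$Tv_n\to0$.
By Bessaga and Pe\l czy\'nski \cite{bp}, a sequence with the first two
properties has a subsequence equivalent to the unit basis of $c_0$.
Then $T$ is not bounded below on its closed span.

In the other direction, let $w_n$ be unit vectors in a copy of $c_0$ with
$Tw_n\to0$.
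As $T$ is injective, no subsequence converges in norm.
So we may assume that the $w_n$ are uniformly separated and converge
coordinatewise.
The differences $w_{2n}-w_{2n+1}$ are bounded, bounded away from $0$ in
norm, and tend to $0$ coordinatewise.
Hence a subsequence of them is a summable perturbation of a disjointly
supported sequence, and so has bounded finite subsums.

\hfill$\Box$~(\emph{Theorem~\ref{t3}})

\subsection{No upper bound}\label{sunb}

Here we prove Theorem~\ref{t4}.
We may assume that $\mathsf D$ is a $\bP\alpha$ relation on a Polish space,
where $2\le\alpha<\omega_1$.

For each ordinal $0<\gamma\le\alpha$ fix ordinals $\gamma[n]<\gamma$ such
that every $\beta<\gamma$ satisfies $\beta\le\gamma[n]$ for almost all $n$.
Define a well-founded forest $t$ of non-empty finite sequences as follows.
The \emph{roots} $\ang k$, $k\in\N$, have rank $\alpha$.
A node $\tau$ of rank $\gamma>0$ has the children $\tau\we n$, $n\in\N$, of
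rank $\gamma[n]$. Nodes of rank $0$ have no children.
Let $e(\tau)$ be the last term of $\tau$.
Give every root the weight $1$, and every child of $\tau$ the weight
$2^{-e(\tau)}$.

Let $G$ be the Polish group of all $\vp\sq t$ of finite total weight
$\|\vp\|$, with the operation $\sd$, now written $+$.
As before, $V_r=\{\vp\in G:\|\vp\|<r\}$.
A set $\vp\in G$ contains only finitely many children of any node.
So we can define $\partial\vp\in2^t$ by
\[
(\partial\vp)(\tau)=\vp(\tau)+\sum_n\vp(\tau\we n)\pmod 2 .
\]
Then $\partial:G\to2^t$ is a continuous homomorphism, and $2^t$ is a copy
of the Cantor group.
By well-foundedness, every node in $\vp$ has an extension in $\vp$ with no
child in $\vp$, and such an extension belongs to $\partial\vp$.
In particular $\partial$ is injective.
So $H=\partial(G)$ is a Polishable, and hence Borel, subgroup of $2^t$.

Let $y^*\in2^t$ be the set of all roots.
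If $\partial\vp=y^*$, then the same observation shows that $\vp$ consists
of roots. Then $\vp=y^*$, whose weight is infinite. Therefore
\begin{equation}\label{notin}
y^*\notin H .
\end{equation}

\begin{lemma}
$2^t/H$ omits $\Ei$ and $\Et$.
\end{lemma}

\begin{proof}
Every orbit relation of a Polish group omits $\Ei$ \cite{kl}.
For $\Et$ we use Theorem~\ref{t3}.
Suppose that all finite subsums of a sequence $\ang{\vp_n}$ lie in $V_1$.
Each node in $\bigcup_{n<m}\vp_n$ belongs to exactly half of the sums
$\vp_u$, $u\sq[0,m)$.
Averaging, we see that $w=\bigcup_n\vp_n$ has weight at most $2$.
The subsets of $w$ form a compact subgroup of $G$, on which $\partial$ is a
homeomorphic embedding. So $\partial\vp_n\to0$ implies $\vp_n\to0$.
\end{proof}

It remains to show that $\bP\alpha$ sets cannot generically distinguish $H$
from $y^*+H$.
The device used is a variant of Solecki's transfinite approximations of a
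Polishable subgroup, see \cite{fs}.

\begin{definition}
Let $\beta\ge1$ and $r\ge0$.
A point $y\in2^t$ is \emph{$(\beta,r)$-small} if for every $\bP\beta$ set
$P\sq2^t$ and every $s>0$,
\[
\forall^*\vp\in V_{s+r}\ (\partial\vp\in P)\quad\Longrightarrow\quad
\forall^*\vp\in V_s\ (y+\partial\vp\in P).
\]
\end{definition}

This property persists when $\beta$ decreases or $r$ increases.
Each $\partial\psi$ is $(\beta,\|\psi\|)$-small, because
$\psi+V_s\sq V_{s+\|\psi\|}$.
Since the class $\bP\beta$ is closed under translation, the sum of a
$(\beta,r)$-small point and a $(\beta,r')$-small point is
$(\beta,r+r')$-small.

\begin{lemma}\label{lim}
Let $y_n\to y$ in $2^t$, where all $y_n$ are $(\gamma,r)$-small.
Assume that, whenever $1\le\beta<\gamma$ and $q>0$, the point $y+y_n$ is
$(\beta,q)$-small for almost all $n$.
Then $y$ is $(\gamma,r)$-small.
\end{lemma}

\begin{proof}
Let $P$ be $\bP\gamma$ with $\forall^*\vp\in V_{s+r}\ (\partial\vp\in P)$.
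Then for every $n$,
\begin{equation}\label{yn}
\forall^*\vp\in V_s\ (y_n+\partial\vp\in P).
\end{equation}
If $\gamma=1$ then $P$ is closed, and we pass to the limit.

Let $\gamma>1$, and suppose that the conclusion fails for $P$ and $s$.
The complement of $P$ is a countable union of sets of classes $\bP\beta$,
$1\le\beta<\gamma$.
So there are one such set $P'$ and a ball $\psi+V_{2q}\sq V_s$ with
$\forall^*\vp\in V_{2q}\ (y+\partial\psi+\partial\vp\in P')$.
For large $n$, apply the $(\beta,q)$-smallness of $y+y_n$ to the set
$P'+y+\partial\psi$. This gives
$\forall^*\vp\in V_q\ (y_n+\partial\psi+\partial\vp\in P')$, contrary to
\eqref{yn}.
\end{proof}

\begin{lemma}\label{small}
The point $y^*$ is $(\alpha,2)$-small.
\end{lemma}

\begin{proof}
We first show by induction on $\gamma\ge1$ that $\{\tau\}$ is
$(\gamma,2^{-e(\tau)})$-small for every node $\tau$ of rank $\gamma$.
The points $y_n=\partial\{\tau\we n\}=\{\tau,\tau\we n\}$ are
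$(\gamma,2^{-e(\tau)})$-small and converge to $\{\tau\}$.
By the inductive hypothesis, $\{\tau\}+y_n=\{\tau\we n\}$ is
$(\gamma[n],2^{-n})$-small whenever $\gamma[n]\ge1$.
So Lemma~\ref{lim} applies.

In particular each $\{\ang k\}$ is $(\alpha,2^{-k})$-small.
Put $z_m=\{\ang k:k\ge m\}$.
For $n>m$ the finite set $z_m+z_n$ is $(\alpha,2^{1-m})$-small, and these
sets converge to $z_m$.
By Lemma~\ref{lim} and induction on $1\le\gamma\le\alpha$, every $z_m$ is
$(\gamma,2^{1-m})$-small. Finally, $y^*=z_0$.
\end{proof}

Suppose now that $\vt$ is a Borel reduction of $2^t/H$ to $\mathsf D$.
It is continuous on a dense $\mathbf G_\delta$ set $C$.
By Kuratowski--Ulam there is $z\in C$ such that $z+\partial\vp\in C$ for
comeager many $\vp\in G$. The set
\[
P=\{y\in2^t:z+y\in C\,\land\,\vt(z+y)\mathrel{\mathsf D}\vt(z)\}
\]
is $\bP\alpha$, is included in $H$, and contains $\partial\vp$ for comeager
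many $\vp$.
By Lemma~\ref{small}, $y^*+\partial\vp\in P$ for some $\vp$.
Thus $y^*\in H$, contrary to \eqref{notin}.

\hfill$\Box$~(\emph{Theorem~\ref{t4}})

\begin{thebibliography}{99}

\bibitem{bk} H.~Becker and A.~S.~Kechris,
\emph{The descriptive set theory of Polish group actions},
Cambridge University Press, 1996.

\bibitem{bp} C.~Bessaga and A.~Pe\l czy\'nski,
On bases and unconditional convergence of series in Banach spaces,
\emph{Studia Math.} 17 (1958).

\bibitem{cl} J.~D.~Clemens,
Relative primeness and Borel partition properties for equivalence
relations, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{dh} R.~Dougherty and G.~Hjorth,
Reducibility and nonreducibility between $\ell^p$ equivalence relations,
\emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{fs} I.~Farah and S.~Solecki,
Borel subgroups of Polish groups, \emph{Adv. Math.} 199 (2006).

\bibitem{g} J.~Greb\'\i k,
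Borel equivalence relations induced by actions of tsi Polish groups,
arXiv:2107.14439.

\bibitem{hkl} L.~A.~Harrington, A.~S.~Kechris and A.~Louveau,
A Glimm--Effros dichotomy for Borel equivalence relations,
\emph{J. Amer. Math. Soc.} 3 (1990).

\bibitem{h} G.~Hjorth,
Subgroups of abelian Polish groups,
in \emph{Set theory}, Trends in Mathematics, Birkh\"auser, 2006.

\bibitem{hk} G.~Hjorth and A.~S.~Kechris,
Recent developments in the theory of Borel reducibility,
\emph{Fund. Math.} 170 (2001).

\bibitem{kw} V.~Kanovei,
A weak dichotomy below $\mathsf E_1\times\mathsf E_3$, arXiv:0707.2706.

\bibitem{kb} V.~Kanovei,
\emph{Borel equivalence relations: structure and classification},
American Mathematical Society, 2008.

\bibitem{k73} A.~S.~Kechris,
Measure and category in effective descriptive set theory,
\emph{Ann. Math. Logic} 5 (1973).

\bibitem{kl} A.~S.~Kechris and A.~Louveau,
The classification of hypersmooth Borel equivalence relations,
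\emph{J. Amer. Math. Soc.} 10 (1997).

\bibitem{m} B.~D.~Miller,
Lacunary sets for actions of tsi groups, arXiv:2002.10456.

\bibitem{sr} J.~Saint Raymond,
Espaces \`a mod\`ele s\'eparable, \emph{Ann. Inst. Fourier} 26 (1976).

\bibitem{sh} A.~Shani,
Generic dichotomy for homomorphisms for $E_0^{\N}$, preprint.

\bibitem{s1} S.~Solecki,
Analytic ideals and their applications,
\emph{Ann. Pure Appl. Logic} 99 (1999).

\bibitem{s2} S.~Solecki,
The coset equivalence relation and topologies on subgroups,
\emph{Amer. J. Math.} 131 (2009).

\end{thebibliography}

\end{document}
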